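\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\mr}{RM}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\mfR}{\mathfrak R}
\newcommand{\aclD}{\acl_{\CD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\emptyset}
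\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of the trichotomy for strongly minimal groups in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following result of Eleftheriou, Hasson and Peterzil.
\smallskip

\noindent{\bf Theorem.} Let $\CD$ be a strongly minimal, non-locally modular expansion of a group. Suppose that $\CD$ is definable, on a $2$-dimensional set, in an o-minimal expansion of a real closed field. Then $\CD$ interprets an algebraically closed field $K$, and is definably isomorphic to a one-dimensional algebraic group over $K$ with its full Zariski structure.
\smallskip

The field is obtained from one fiber count and from calculus up to second order. No analysis of poles, degree theory or intersection theory is needed.
\end{abstract}

\section{Introduction}

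\subsection{Zilber's conjecture}

Zilber predicted that every strongly minimal structure which is not locally modular interprets an algebraically closed field. Hrushovski \cite{Hr} showed that this fails in general. The prediction is correct, however, when the definable sets are controlled by a suitable geometry. Two examples are Zariski geometries \cite{HZ} and structures interpretable in algebraically closed fields \cite{Ca0,CHY}.

\subsection{The connection to o-minimality}

Peterzil conjectured that it is also correct for structures definable in an o-minimal structure. Over a real closed field, the universe of a non-locally modular strongly minimal structure of this kind has dimension $2$: dimension $1$ was excluded by Hasson, Onshuus and Peterzil \cite{HOP}, and dimensions above $2$ by Castle \cite{Ca}. In dimension $2$, Hasson and Kowalski \cite{HK} treated expansions of $\la\mathbb C;+\ra$ by a function. Eleftheriou, Hasson and Peterzil \cite{EHP} then settled the case of all expansions of groups.

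\begin{theorem}[\cite{EHP}]\label{main}
Suppose that $\CD=\la G;+,\ldots\ra$ is a strongly minimal, non-locally modular expansion of a group. Suppose that $G$ and the atomic relations of $\CD$ are definable in an o-minimal expansion $\CM$ of a real closed field $R$, and that $\dim G=2$.

Then $\CD$ interprets an algebraically closed field $K$, and there is a $\CD$-definable isomorphism $\varphi$ from $G$ onto a one-dimensional algebraic group $H$ over $K$. A set $X\sub G^n$ is $\CD$-definable if and only if $\varphi(X)$ is constructible. Moreover, $\CD$ and $K$ are bi-interpretable.
\end{theorem}

Definitions and interpretations may use parameters. The purpose of this paper is to give a short proof of Theorem \ref{main}. The argument of \cite{EHP}, a paper of 68 pages, appears to be the only one in the literature. The later work \cite{Ca} quotes the theorem, and the axiomatic method of \cite{CHY} assumes that tangent intersections are multiple, which in the present setting is one of the main things to be proved.

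No result proved in \cite{EHP} is assumed below. Beyond the basic theory of o-minimal and strongly minimal structures and groups, we quote only Facts \ref{config}, \ref{fields} and \ref{nonaffine}. These are also quoted in \cite{EHP}, for the same purposes.

\subsection{The general strategy}

We keep the outline of \cite{HK} and \cite{EHP}, which descends from work of Zilber, Rabinovich \cite{Ra}, and Marker and Pillay \cite{MP}. Adding and composing curves adds and multiplies their slopes, so $\CD$ interprets a field once it can recognize that two slopes are equal. There are three steps, and each is done differently here.

In Section \ref{sec-frontier} we show that the frontier points of a $\CD$-definable plane curve are $\CD$-algebraic over its parameters. The idea of detecting such points by counting intersections is due to Peterzil and Starchenko \cite{PS}, and the difficulty is to make the intersections transversal. We use one explicit family of test curves, the sums of two translates of a fixed curve, for which transversality takes a few lines. This replaces the very ample families and the analysis of bad points in \cite[\S\S3--4]{EHP}.

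In Section \ref{sec-jacobians} we show that the Jacobians of local branches of plane curves span a copy of $R(\sqrt{-1})$. The frontier theorem implies that no branch has a fold. A Jacobian of rank one would therefore impose a linear condition on all second derivatives, and the symmetry of second derivatives rules this out. This replaces the homotopy argument, the classification of subrings and the differential equations of \cite[\S7]{EHP}.

In Section \ref{sec-critical} we detect equality of slopes. We arrange that it produces a \emph{non-degenerate} critical point, near which a function is $w\mapsto w^2$ in suitable coordinates. The frontier theorem shows directly that such a point is $\CD$-algebraic. (Multiple intersections are also detected through closures in \cite{Ca0,CHY}.) As a result we need neither the study of poles and open mappings in \cite[\S\S5--6]{EHP}, nor the treatment of general critical points by winding numbers in \cite[\S8]{EHP}.

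Section \ref{sec-main} deduces the theorem by standard model theory.

\section{Preliminaries}

We refer to \cite{vdD} for o-minimality, and to \cite{PiBook,Po} for stability theory.

\subsection{The setting}

\textbf{Fix $\CM$, $G$ and $\CD$ as in Theorem \ref{main}. Until Section \ref{sec-end}, we pass to an elementary extension and assume that $\CM$, and hence $\CD$, is sufficiently saturated.}
\smallskip

The terms definable, generic, $\dim$ and $\dcl$ refer to $\CM$. Morley rank and algebraic closure in $\CD$ are written $\mr$ and $\aclD$. Parameter sets are small, so a definable set contained in the algebraic closure of one is finite. We name in $\CM$ the parameters defining $\CD$, and every constant later added to $\CD$ is also added to $\CM$. Thus, for $A\sub G$ and a tuple $a$ from $G$,
\begin{equation}\label{ineq}
\aclD(A)\sub\dcl(A)\qquad\text{and}\qquad \dim(a/A)\le 2\mr(a/A).
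\end{equation}
The next observation is the preservation of \emph{coherence} from \cite{Ca0}.

\begin{lemma}\label{coherent}
If $\dim(c/A)=2\mr(c/A)$, then $\dim(d/Ae)=2\mr(d/Ae)$ for all tuples $d,e$ from $\aclD(Ac)$.
\end{lemma}
\begin{proof}
We have $\dim(c/A)=\dim(e/A)+\dim(d/Ae)+\dim(c/Ade)$, and likewise for $\mr$. The inequality \eqref{ineq} holds for each term and is an equality for the sum. So it is an equality for each term.
\end{proof}

The lemma applies equally to the field $R(\sqrt{-1})$ in place of $\CD$, with transcendence degree as the rank.

\subsection{Calculus on $G$}

The group $G$ has a definable $C^2$-manifold structure for which the group operations are $C^2$ (\cite{Pi,OPP}). We name its parameters in $\CM$, and use it for all topological and differential notions. The frontier of a set $X$ is $\fr(X)=\cl(X)\setminus X$.

We freely use calculus for definable maps, including the inverse function theorem. We also use the following consequences of cell decomposition. Let $a$ be generic over $A$ in an $A$-definable set $X$. Then, near $a$, the set $X$ is a $C^2$-manifold, every $A$-definable map on $X$ is $C^2$, and every $A$-definable condition satisfied by $a$ holds on $X$.

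Being strongly minimal, $G$ is abelian \cite[\S3]{Po}, and its proper $\CD$-definable subgroups are finite. For $n\geq1$ the map $x\mapsto nx$ has invertible differential at $0$. It is therefore surjective with finite kernel.

We identify every tangent space of $G$ with $V=T_0G$ by translation. Let $f:U\to G$ be a definable $C^2$-map on an open set $U\sub G$. Its differential is then a $C^1$-map $Jf:U\to\End(V)$, the \emph{Jacobian} of $f$. Translations have Jacobian $\id$, and
\[
J(f\pm g)=Jf\pm Jg,\qquad J(g\circ f)(x)=Jg(f(x))\,Jf(x).
\]
We write $\partial_u$ for the derivative in the direction $u\in V$.

\begin{lemma}\label{chart}
There is a definable $C^2$-chart $\chi$ at $0\in G$, with values in $V$ and $\chi(0)=0$, with the following property. For every $f$ as above and $a\in U$, the map
\[
\tilde f(z)=\chi\bigl(f(a+\chi^{-1}(z))-f(a)\bigr)
\]
has differential $Jf(a)$ and Hessian $(u,v)\mapsto\partial_uJf(a)\,v$ at $0$. In particular,
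\begin{equation}\label{sym}
\partial_uJf(a)\,v=\partial_vJf(a)\,u\qquad(u,v\in V).
\end{equation}
\end{lemma}
\begin{proof}
Take a chart $\psi$ with $d_0\psi=\id$, and put $\chi(x)=\frac12(\psi(x)-\psi(-x))$. Then $d_0\chi=\id$ and $\chi$ is odd. So the $C^1$-map $E(x)=d_x\chi\in\End(V)$ is even, and its differential at $0$ vanishes. After translating, assume that $a=f(a)=0$. From $\tilde f\circ\chi=\chi\circ f$ we get $d_{\chi(x)}\tilde f\cdot E(x)=E(f(x))\cdot Jf(x)$. Now evaluate and differentiate this identity at $x=0$.
\end{proof}

\subsection{The field configuration and definable fields}

The field will come from the following theorem of Hrushovski. See \cite[Main Theorem, Proposition 2 and the discussion after it]{Bo1}.

\begin{fact}\label{config}
Let $g_1,g_2,g_3,x_1,x_2,x_3$ be tuples in a saturated strongly minimal structure. Assume:
\begin{enumerate}
\item $\mr(g_i)=2$ and $\mr(x_i)=1$. The six tuples are pairwise independent, and together have rank $5$.
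\item $\mr(g_1g_2g_3)=4$, each of $(g_1,x_1,x_2)$, $(g_2,x_2,x_3)$, $(g_3,x_1,x_3)$ has rank $3$, and all other triples are independent.
\item For each of the three triples $(g,x,y)$ just listed, the canonical base of $\stp(xy/g)$ has rank $2$.
\end{enumerate}
Then the structure interprets an algebraically closed field.
\end{fact}

The next results are used only after a field has been found.

\begin{fact}\label{fields}
Let $\CM$ be any o-minimal expansion of a real closed field $R$.
\begin{enumerate}
\item An infinite field definable in $\CM$ is definably isomorphic to $R$ or to $R(\sqrt{-1})$ \textup{\cite{OPP}}.
\item If $X\sub R(\sqrt{-1})^n$ is definable in $\CM$ and is not constructible, then $R$ is definable in $\la R(\sqrt{-1});+,\cdot,X\ra$ \textup{\cite[Theorem 3.1]{PS}}.
\item A group definable in an algebraically closed field is definably isomorphic to an algebraic group \textup{(Weil--Hrushovski, \cite{Bo2})}.
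\end{enumerate}
\end{fact}

\section{Plane curves}\label{sec-curves}

A \emph{plane curve} is a $\CD$-definable set $S\sub G^2$ with $\mr(S)=1$. If $S$ is strongly minimal, then $\Stab(S)=\{g\in G^2: S\cap(S+g)\text{ is infinite}\}$ is a subgroup of $G^2$. Non-local modularity enters only through the following fact. It goes back to \cite{HP}, and a full proof is in \cite[Theorem 7.2]{CH}.

\begin{fact}\label{nonaffine}
A non-locally modular strongly minimal expansion of a group has a strongly minimal plane curve $C_0$ with $\Stab(C_0)$ finite.
\end{fact}

Divisibility allows us to remove the stabilizer (compare \cite[\S7]{CH}).

\begin{lemma}
There is a strongly minimal plane curve $C$ with $\Stab(C)=\{0\}$.
\end{lemma}
\begin{proof}
Let $n=|\Stab(C_0)|$ and $C=\{nc:c\in C_0\}$. This is a finite-to-one image of $C_0$, so it is strongly minimal. Let $g\in\Stab(C)$, and write $g=nh$. The $n$-torsion of $G^2$ is finite, so $C_0\cap(C_0+h+\tau)$ is infinite for some $\tau$ with $n\tau=0$. Hence $g=n(h+\tau)=0$.
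\end{proof}

\textbf{We fix such a curve $C$ and name its parameters.} Since the stabilizer is trivial,
\begin{equation}\label{diff}
c\in\aclD(d-c)\quad\text{for all distinct }c,d\in C.
\end{equation}
Also, $C$ does not agree with a vertical line up to a finite set, so its first projection is finite-to-one. Thus $\dim C=2$, and each $c=(x,y)\in C$ is $\CD$-interalgebraic with $x$. If $x$ is generic, then near $c$ the curve $C$ is the graph of a $\es$-definable function $f$ which is $C^2$ near $x$. We call $\sigma(c)=Jf(x)$ the \emph{slope} of $C$ at $c$.

\begin{lemma}\label{slopes}
Let $c=(x,y)$ and $d=(x+\delta,y')$ be distinct points of $C$, with $x$ generic over $\delta$. Then $\sigma(d)-\sigma(c)$ is invertible.
\end{lemma}
\begin{proof}
Let $f$ and $g$ be $\es$-definable functions whose graphs agree with $C$ near $c$ and $d$, respectively. Put $k(z)=g(z+\delta)-f(z)$. Then $d-c=(\delta,k(x))$, so $x\in\dcl(\delta,k(x))$ by \eqref{diff}. Hence $k(x)$ is generic over $\delta$, and $x=k^*(k(x))$ for some $\delta$-definable function $k^*$. By genericity, $k^*$ is differentiable at $k(x)$ and $k^*\circ k$ is the identity near $x$. So $Jk(x)=\sigma(d)-\sigma(c)$ is invertible.
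\end{proof}

\section{Frontiers of plane curves}\label{sec-frontier}

\subsection{Strategy}

Think of $C$ as the graph of a multivalued function $f$. We will intersect a plane curve $S$ with the curves $y=f(x+t_1)+f(x+t_2)-t_3$. Formally, we define $\Phi:G^2\times C^2\to G^3$ by
\[
\Phi\bigl((x,y),(x_1,y_1),(x_2,y_2)\bigr)=(x_1-x,\ x_2-x,\ y_1+y_2-y),
\]
and count points in the fibers of $\Phi$ on $S\times C^2$. A frontier point of $S$ which is not $\CD$-algebraic would give two $\CD$-generic fibers of different sizes. The second summand is there to keep the points of $C$ generic over the relevant shift $\delta$, so that Lemma \ref{slopes} applies.

\subsection{Finiteness of the frontier}

We begin with a rank computation inside $\CD$.

\begin{lemma}\label{ranks}
Let $b\in G^2$ and $c=(c_1,c_2)\in C^2$, with $\mr(c/b)=2$. Put $t=\Phi(b,c)$.
\begin{enumerate}
\item Suppose that $\Phi(s,d)=t$ and $s-b=(\delta,\eta)\ne0$. Then $d\neq c$ and $\mr(c/bs)\le1$.
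\item If moreover $\mr(s/b)\le 1$, then $c_1,c_2\notin\aclD(b\delta)$.
\item If $b\notin\aclD(\es)$, then $\mr(t)=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The equation $\Phi(s,d)=\Phi(b,c)$ says that $d_i-c_i=(\delta,\eta_i)$ with $\eta_1+\eta_2=\eta$. So $d\ne c$. The point $d_1$ lies in $\aclD(bsc_1)$, because its first coordinate does. Hence so does $d_2-c_2=(\delta,\eta-\eta_1)$. By \eqref{diff} and symmetry,
\[
d_2\ne c_2\ \Rightarrow\ c_2\in\aclD(bsc_1),\qquad\quad d_1\ne c_1\ \Rightarrow\ c_1\in\aclD(bsc_2).
\]
At least one of these implications applies, so $\mr(c/bs)\le1$.

(2) This is clear if $\delta=0$. Otherwise both implications apply, and $c_1,c_2$ are $\CD$-interalgebraic over $bs$. As $\mr(c/bs)\ge 2-\mr(s/b)\geq 1$, neither lies in $\aclD(bs)$.

(3) The tuples $t$ and $c$ are $\CD$-interalgebraic over $b$, so $\mr(t/b)=2$. Suppose that $\mr(t)=2$. Then, in $\CD$, $b$ is independent from $t$. Let $s$ have the same $\CD$-type as $b$ over $t$, and be independent from $b$ over $t$. Then $s$ is independent from $bt$. It is not algebraic, so $s\ne b$. Also $\Phi(s,d)=t$ for some $d\in C^2$. But $\mr(c/bs)=\mr(t/bs)=2$, contradicting (1).
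\end{proof}

\begin{theorem}\label{frontier}
Let $S\sub G^2$ be $\CD$-definable over $A$, with $\mr(S)\le1$. Then $\fr(S)\sub\aclD(A)$. In particular, $\fr(S)$ is finite.
\end{theorem}
\begin{proof}
Name $A$, and suppose that $b\in\fr(S)$ is not in $\aclD(\es)$. Let $c\in C^2$ be generic over $b$, and put $t=\Phi(b,c)$. By Lemma \ref{ranks}(3), $\mr(t)=3$. Let $\Phi_S$ be the restriction of $\Phi$ to $S\times C^2$. This set has rank at most $3$, so $\Phi_S^{-1}(t)$ is finite, say of size $N$. Since $G^3$ has a unique $\CD$-type of rank $3$, we have $|\Phi_S^{-1}(t')|=N$ whenever $\mr(t')=3$.
\medskip

\noindent\textbf{Claim.} \emph{Let $p\in\Phi_S^{-1}(t)$. Then $S\times C^2$ is a manifold near $p$, and $\Phi_S$ is a submersion at $p$.}

\begin{proof}[Proof of Claim]
Write $p=(s,d)$ and $s-b=(\delta,\eta)$. Note that $s\ne b$, as $b\notin S$. By Lemma \ref{ranks}(1) and (2), $s\notin\aclD(b)$ and $c_1,c_2\notin\aclD(b\delta)$. Since $p\in\aclD(bc)$, Lemma \ref{coherent} gives
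\[
\dim(s/b)=\dim(c_1/b\delta)=\dim(c_2/b\delta)=2.
\]
So $s$ is generic in $S$. The first coordinates of $d_i$ and $c_i$ differ by $\delta$, so $d_i$ is generic in $C$. Hence $S\times C^2$ is a manifold near $p$.

Let $T\sub V^3$ be the image of the differential of $\Phi_S$ at $p$. Varying $d$ alone, we see that
\[
(u_1,\ u_2,\ \sigma(d_1)u_1+\sigma(d_2)u_2)\in T\qquad(u_1,u_2\in V).
\]
Next, $p=\pi(c)$ for some $b$-definable map $\pi:C^2\to S\times C^2$. Because $c$ is generic over $b$, near $c$ the map $\pi$ is differentiable and satisfies $\Phi_S\circ\pi=\Phi(b,-)$. By the chain rule,
\[
(u_1,\ u_2,\ \sigma(c_1)u_1+\sigma(c_2)u_2)\in T\qquad(u_1,u_2\in V).
\]
For some $i$ we have $d_i\ne c_i$, and then $\sigma(d_i)-\sigma(c_i)$ is invertible by Lemma \ref{slopes}. Subtracting the two displayed vectors shows that $T\supseteq\{0\}\times\{0\}\times V$. Hence $T=V^3$.
\end{proof}

Choose pairwise disjoint neighborhoods $U_0,U_1,\dots,U_N$ of $(b,c)$ and of the $N$ points of $\Phi_S^{-1}(t)$. By the claim, every $t'$ close to $t$ has a $\Phi_S$-preimage in each of $U_1,\dots,U_N$.

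Every neighborhood of $b$ meets $S$ in an infinite set. So there are points $b'\in S\setminus\aclD(\es)$ arbitrarily close to $b$, and points $c'\in C^2$, generic over $b'$, arbitrarily close to $c$. If they are close enough, then $t'=\Phi(b',c')$ has a $\Phi_S$-preimage in each of $U_0,\dots,U_N$. But $\mr(t')=3$ by Lemma \ref{ranks}(3), so $t'$ has only $N$ preimages. This is a contradiction.
\end{proof}

\subsection{On $\CD$-functions}

\begin{definition}
A \emph{$\CD$-function over $A$} is a definable $C^2$-map $f:U\to G$, with $U\sub G$ open, such that $f(x)\in\aclD(Ax)$ for all $x\in U$. A \emph{$\CD$-function} is a $\CD$-function over some $A$.
\end{definition}

We do not require $f$ to be definable over $A$. So the $\CD$-functions over $A$ are closed under restriction to definable open sets, as well as under sums, differences and composition. The passage from frontiers to injectivity in the next proof is taken from \cite[\S4]{EHP}.

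\begin{corollary}\label{injective}
Let $f$ be a $\CD$-function over $A$ which is not constant on any non-empty open set. Then $f$ is finite-to-one. The points at which $f$ is not locally injective are finite in number, and lie in $\aclD(A)$.
\end{corollary}
\begin{proof}
By compactness, the graph of $f$ lies in a set $S\sub G^2$ which is $\CD$-definable over $A$ and has finite vertical fibers. As $\mr(S)\le1$, the set $Y$ of all $y$ such that $S\cap(G\times\{y\})$ is infinite is finite. Put $S'=S\setminus(G\times Y)$. The set $f^{-1}(Y)$ is nowhere dense, so $(x,f(x))\in\fr(S')$ for all $x\in f^{-1}(Y)$. By Theorem \ref{frontier}, $f^{-1}(Y)$ is finite. Hence $f$ is finite-to-one.

The set
\[
P=\{(x,x'): x\ne x'\text{ and }(x,y),(x',y)\in S'\text{ for some }y\}
\]
is $\CD$-definable over $A$ and has finite vertical fibers. Suppose that $f$ is not locally injective at $a$. Then there are $x\neq x'$ arbitrarily close to $a$ with $f(x)=f(x')$. One of them differs from $a$, so $f(x)\notin Y$ when they are close enough. Thus $(a,a)\in\fr(P)$, and Theorem \ref{frontier} applies.
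\end{proof}

\section{The ring of Jacobians}\label{sec-jacobians}

\subsection{The ring $\mfR$ and its span}

Let $\mfR\sub\End(V)$ be the set of all $Jf(a)$, where $f$ is a $\CD$-function and $a$ is in its domain. By translating, each element of $\mfR$ can be written as $Jg(0)$ for a $\CD$-function $g$ with $g(0)=0$. So $\mfR$ is a ring containing $\id$. Let $F$ be its $R$-linear span, an $R$-subalgebra of $\End(V)$. The goal of this section is to show that $F\cong R(\sqrt{-1})$.

We use two kinds of $\CD$-functions. First, fix a $\CD$-function $k$ on a non-empty definably connected open set $U$, whose graph lies in $C$. By Lemma \ref{slopes},
\begin{equation}\label{branch}
Jk(x+\delta)-Jk(x)\text{ is invertible}
\end{equation}
whenever $\delta\ne0$, both $x$ and $x+\delta$ lie in $U$, and $x$ is generic over $\delta$.

Second, for a $\CD$-function $f$ and a point $a$ of its domain, put
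\[
f_a(x)=f(a+x)+f(a-x)-2f(a).
\]
(Castle \cite{Ca} similarly compares a curve with its negative to produce ramification.) This is a $\CD$-function near $0$, and
\begin{equation}\label{even}
f_a(0)=0,\qquad Jf_a(0)=0,\qquad \partial_uJf_a(0)=2\,\partial_uJf(a).
\end{equation}

\begin{lemma}\label{span}
\begin{enumerate}
\item $F$ is spanned by the elements $\partial_uJf(a)$, where $f$ ranges over $\CD$-functions, $a$ over the domain of $f$, and $u$ over $V$.
\item $\mfR$ contains a neighborhood of $0$ in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $W$ be the span of these elements. Each $Jf$ takes values in $F$, so $W\sub F$. If $g$ is a $\CD$-function defined near $0$, then \eqref{even} gives
\[
\partial_uJ(g\circ f_a)(0)=2\,Jg(0)\,\partial_uJf(a).
\]
So $W$ is a left ideal of $F$. All derivatives of $Jk$ lie in $W$, and $U$ is definably connected, so $Jk$ is constant modulo $W$. By \eqref{branch}, $W$ contains an invertible endomorphism $X$. Then $\dim W\ge\dim FX=\dim F$.

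(2) By (1), there are $\CD$-functions $f^1,\dots,f^r$ and points $a_1,\dots,a_r$ such that
\[
(x_1,\dots,x_r)\mapsto\sum_{j=1}^r\bigl(Jf^j(x_j)-Jf^j(a_j)\bigr)
\]
is a submersion into $F$ at $(a_1,\dots,a_r)$. It vanishes at that point, and its values lie in $\mfR$.
\end{proof}

\begin{lemma}\label{irreducible}
No line in $V$ is invariant under $F$.
\end{lemma}
\begin{proof}
Suppose that the line $Rv$ is invariant, and let $\ell$ be a linear form with kernel $Rv$. Then $\ell\circ Jk(x)=\alpha(x)\ell$ for a definable $C^1$-function $\alpha:U\to R$. By \eqref{sym},
\[
\partial_v\alpha\cdot\ell(u)=\partial_u\alpha\cdot\ell(v)=0\qquad(u\in V).
\]
So $\partial_v\alpha=0$ on $U$.

We claim that, for some $\delta\ne0$, we have $\alpha(x+\delta)=\alpha(x)$ on a non-empty open set. This is clear if $\alpha$ is constant. Otherwise $d_a\alpha\ne0$ for some $a$. Near $a$, the level set of $\alpha$ through $a$ is a definable $C^1$-arc $\tau\mapsto a+\gamma(\tau)$, with $\gamma(0)=0$. Its velocity lies in $\ker d\alpha=Rv$. Translation does not change velocities, so $\alpha$ is also constant along $x+\gamma(\tau)$, for $x$ near $a$ and $\tau$ small. We may take $\delta=\gamma(\tau)$ for a small $\tau\neq0$.

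On this open set, $\ell$ vanishes on the image of $Jk(x+\delta)-Jk(x)$. This contradicts \eqref{branch}.
\end{proof}

\subsection{From ring to field}

We first show that $\CD$-functions have no folds.

\begin{lemma}\label{folds}
Let $h$ be a $\CD$-function and $\Delta=\det Jh$. If $\Delta(a)=0$, then $d_a\Delta=0$.
\end{lemma}
\begin{proof}
Suppose not. Shrink the domain of $h$ around $a$ so that $d\Delta$ never vanishes. Then $\Sigma=\Delta^{-1}(0)$ is a one-dimensional $C^1$-manifold, so $h$ is not constant on any non-empty open set. By Corollary \ref{injective}, $h$ is finite-to-one, so its derivative along $\Sigma$ is non-zero at infinitely many points. By the same corollary, $h$ is locally injective at one such point $p$.

Write $h=(h_1,h_2)$ in a chart at $h(p)$, where $d_ph_1$ does not vanish on $T_p\Sigma$. Then $(r,s)=(h_1,\Delta)$ is a $C^1$ coordinate system at $p$, in which $h$ has the form $(r,s)\mapsto(r,q(r,s))$. Its Jacobian determinant $\partial q/\partial s$ is the product of $\Delta=s$ and a continuous non-vanishing function. So $q(h_1(p),-)$ has a strict local extremum at $s=0$. This contradicts local injectivity at $p$.
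\end{proof}

\begin{theorem}\label{field}
The $R$-algebra $F$ is isomorphic to $R(\sqrt{-1})$, and $V$ is one-dimensional over $F$.
\end{theorem}
\begin{proof}
Suppose that $L\in F$ has rank one. By Lemma \ref{span}(2), after scaling $L$ we have $L=2Jg(0)$ for some $\CD$-function $g$. The differential of $\det$ at $L$ is $X\mapsto\operatorname{tr}(\operatorname{adj}(L)X)$. The adjugate $\operatorname{adj}(L)$ has rank one, so this differential is $X\mapsto\ell(Xv)$ for some non-zero $v\in V$ and some non-zero linear form $\ell$.

Given a $\CD$-function $f$ and a point $a$ of its domain, let
\[
h(x)=g(x)-g(-x)+f_a(x).
\]
By \eqref{even}, $Jh(0)=L$ and $\partial_uJh(0)=2\,\partial_uJf(a)$. Lemma \ref{folds} now gives $\ell(\partial_uJf(a)\,v)=0$ for all $u$. By Lemma \ref{span}(1), $Fv\sub\ker\ell$. So $Fv$ is an invariant line, contrary to Lemma \ref{irreducible}.

Thus every non-zero element of $F$ is an invertible endomorphism. For any $v\ne0$, the map $X\mapsto Xv$ from $F$ to $V$ is therefore injective. It is surjective by Lemma \ref{irreducible}. So $F$ is a two-dimensional $R$-algebra without zero divisors, that is, a quadratic field extension of $R$.
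\end{proof}

\section{Critical points of $\CD$-functions}\label{sec-critical}

Identify $V$ with $F$ by choosing a basis vector. For a $\CD$-function $f$, write $f'=Jf$ and $f''=\partial_1f'$. Both are continuous $F$-valued functions. Taking $v=1$ in \eqref{sym} gives
\begin{equation}\label{CR}
\partial_uf'(a)=f''(a)\,u\qquad(u\in F).
\end{equation}
Hence the usual rule $(g\circ f)''=(g''\circ f)(f')^2+(g'\circ f)f''$ holds.

\begin{lemma}\label{critical}
Let $h$ be a $\CD$-function over $A$. If $h'(a)=0$ and $h''(a)\ne0$, then $a\in\aclD(A)$.
\end{lemma}
\begin{proof}
Let $\lambda=h''(a)/2$. By Lemma \ref{chart} and \eqref{CR}, we have $\tilde h(z)=\lambda z^2+\rho(z)$, where $\rho$ is $C^2$, $\rho(z)=o(|z|^2)$ and $d_z\rho=o(|z|)$. Put $\epsilon(z)=\rho(z)/(\lambda z^2)$ for $z\neq 0$, and $\epsilon(0)=0$. As $z\to0$, we have $\epsilon(z)=o(1)$ and $d_z\epsilon=o(1/|z|)$. Define
\[
w(z)=z\sqrt{1+\epsilon(z)},
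\]
using the square root close to $1$. These estimates give $d_0w=\id$, and $d_zw\to\id$ as $z\to0$. So $w$ is a definable $C^1$ coordinate at $0$, and $\tilde h=\lambda w^2$.

It follows that $h$, restricted to a small neighborhood of $a$, is not constant on any non-empty open set and is not locally injective at $a$. Apply Corollary \ref{injective}.
\end{proof}

By Lemma \ref{span}(1), some $\CD$-function has a non-zero second derivative at some point. By \eqref{even}, there is then a $\CD$-function $f$ with
\[
f(0)=0,\qquad f'(0)=0,\qquad f''(0)\ne0.
\]
By \eqref{CR}, $f'$ is a diffeomorphism from a neighborhood of $0$ in $G$ onto a neighborhood of $0$ in $F$. Let $\iota$ be its inverse. \textbf{We name parameters so that $f$ is a $\CD$-function over $\es$, and so that $F$ and $\iota$ are $\es$-definable in $\CM$.}

\begin{proposition}\label{operations}
Let $\alpha,\beta\in F$ be sufficiently close to $0$, and let $\gamma$ be $\alpha+\beta$ or $\alpha\beta$. Then $\mr(\iota(\alpha),\iota(\beta),\iota(\gamma))\le2$.
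\end{proposition}
\begin{proof}
Write $a,b,c$ for $\iota(\alpha),\iota(\beta),\iota(\gamma)$. If $\gamma=\alpha+\beta$, put $p=b-a$, $q=c-a$ and
\[
h(x)=f(x)+f(x+p)-f(x+q).
\]
Then $h'(a)=\alpha+\beta-\gamma=0$. Also $h''(a)=f''(a)+f''(b)-f''(c)$, which is close to $f''(0)$.

If $\gamma=\alpha\beta$, put $p=b-f(a)$, $q=c-a$ and
\[
h(x)=f(f(x)+p)-f(x+q).
\]
Then $h'(a)=\beta\alpha-\gamma=0$. Also $h''(a)=f''(b)\alpha^2+\beta f''(a)-f''(c)$, which is close to $-f''(0)$.

In both cases $h$ is a $\CD$-function over $pq$ near $a$, and $h''(a)\ne0$. By Lemma \ref{critical}, $a\in\aclD(pq)$. Hence also $b,c\in\aclD(pq)$.
\end{proof}

\section{The main theorem}\label{sec-main}

\subsection{Interpreting a field}

We use $\iota$ to move the standard field configuration of $F$ into $\CD$.

\begin{proposition}\label{interprets}
$\CD$ interprets an algebraically closed field.
\end{proposition}
\begin{proof}
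Choose a generic point $\omega=(\alpha_1,\beta_1,\alpha_2,\beta_2,\xi_1)$ of $F^5$ sufficiently close to $0$. Put
\[
\alpha_3=\alpha_2\alpha_1,\quad \beta_3=\alpha_2\beta_1+\beta_2,\quad \xi_2=\alpha_1\xi_1+\beta_1,\quad \xi_3=\alpha_2\xi_2+\beta_2,
\]
so that $\xi_3=\alpha_3\xi_1+\beta_3$. Let $g_i=(\iota(\alpha_i),\iota(\beta_i))$ and $x_i=\iota(\xi_i)$. We check the hypotheses of Fact \ref{config}.

By Lemma \ref{coherent} for the field $F$, we have $\dim(\tau)=2\trdeg(\tau)$ for every tuple $\tau$ from $\mathbb Q(\omega)$. Each sum and product in the display is applied to an algebraically independent pair close to $0$. The image of that pair under $\iota$ has dimension $4$, and so has Morley rank $2$. Repeated use of Proposition \ref{operations} therefore shows that all $g_i$ and $x_i$ lie in $\aclD(\iota(\omega))$. As $\iota(\omega)$ is generic in $G^5$, Lemma \ref{coherent} for $\CD$ gives
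\[
\mr(\iota(\tau))=\tfrac12\dim(\iota(\tau))=\tfrac12\dim(\tau)=\trdeg(\tau)
\]
for every tuple $\tau$ formed from the $\alpha_i,\beta_i,\xi_i$. Conditions (1) and (2) follow, since they hold in $F$ for the three affine maps $(\alpha_i,\beta_i)$ and the three points $\xi_i$.

Let $(g,x,y)$ be as in condition (3), and let $e\in\CD^{eq}$ be the canonical base of $\stp(xy/g)$ in $\CD$. Then $e$ is algebraic over $g$, and $\mr(xy/e)=1$. Let $x'y'$ have the same $\CM$-type as $xy$ over $ge$, with $x'$ generic over $gx$. An affine map is determined by its values at two points, so $g\in\dcl(xyx'y')$. Hence
\[
8=\dim(gxx')\le\dim(xyx'y')\le2\mr(xyx'y')\le2(\mr(e)+2).
\]
So $\mr(e)=2$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec-end}

The remaining argument is standard, and is essentially the one at the end of \cite{EHP}. Let $K$ be the field given by Proposition \ref{interprets}, and name its parameters.

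Take a non-algebraic $e\in K$. There are a finite $B\sub G$ and an $a\in G$ such that, in $\CD^{eq}$, $e$ is algebraic over $Ba$ but not over $B$. Some elementary symmetric function of the conjugates of $e$ over $Ba$ is not algebraic over $B$. It equals $\theta(a)$ for a map $\theta:G\to K$ which is $\CD$-definable over $B$. This map has infinite image. By strong minimality, its fibers have size at most $m$ for some $m$.

It is a first-order statement that, for some parameters, given formulas define a field $K$ and a map $\theta:G\to K$ with fibers of size at most $m$. So such $K$ and $\theta$ exist for the original $\CD$. \textbf{We now return to the original structures, and no longer assume saturation.}

Since $\CM$ eliminates imaginaries, $K$ may be regarded as an infinite field definable in $\CM$. Since $\CD$ is stable, it does not interpret the field $R$. By Fact \ref{fields}(1) and (2), $K\cong R(\sqrt{-1})$ and $K$ is \emph{pure}: every $\CD$-definable subset of $K^n$ is constructible.

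Let $Z$ be the subgroup of all $g\in G$ such that $\theta(x+g)=\theta(x)$ for all but finitely many $x$. It has at most $m$ elements. By strong minimality there is $r$ such that, for each $g\notin Z$, this equation has fewer than $r$ solutions. Choose distinct $a_1,\dots,a_r\in G$, and put
\[
\Theta(g)=(\theta(g+a_1),\dots,\theta(g+a_r))\in K^r.
\]
If $\Theta(g)=\Theta(g')$, then $g-g'\in Z$. So $\Theta(g)\mapsto|Z|\,g$ is a well-defined $\CD$-definable map from $\Theta(G)$ to $G$. It is surjective because $G$ is divisible.

By purity and elimination of imaginaries in $K$, it follows that $G$ is $\CD$-definably isomorphic to a group definable in the field $K$. Fact \ref{fields}(3) gives a $\CD$-definable isomorphism $\varphi$ from $G$ onto an algebraic group $H$. By purity, $X\sub G^n$ is $\CD$-definable if and only if $\varphi(X)$ is constructible. In particular, $H$ is strongly minimal in $K$, so it is one-dimensional.

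Thus $\varphi$ interprets $\CD$ in $K$. The resulting isomorphism from $\CD$ to its copy inside $\CD$ is $\varphi$, which is $\CD$-definable. The resulting isomorphism from $K$ to its copy inside $K$ is induced by $\varphi$. It is therefore $\CD$-definable, and so it is definable in $K$ by purity. Hence $\CD$ and $K$ are bi-interpretable. \qed

\subsection{Concluding remarks}

Sections \ref{sec-curves} and \ref{sec-frontier} do not depend on the value of $\dim G$, which first matters in Section \ref{sec-jacobians}. The group, on the other hand, is used at every step. So the argument does not address the remaining part of Peterzil's conjecture, which is to interpret a strongly minimal group in the two-dimensional case (see \cite{Ca}).

\end{document}
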